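# Active escape dynamics in any dimension: exact velocity statistics and entropy production at large persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study active Ornstein-Uhlenbeck particles in a smooth confining potential, in any dimension and with interactions, when the persistence time $\tau$ diverges at fixed propulsion strength. We prove that the steady state splits into two populations. Almost all the probability lies where the Hessian is positive, with Gaussian velocities of order $\tau^{-1/2}$. A fraction $O(1/\tau)$ moves at finite speed along deterministic lanes that cross the "negative temperature" region. For generic potentials the lanes and their weights are fixed, without free parameters, by a linear boundary value problem with a unique solution. The entropy production then has a finite limit, carried entirely by the lanes, and we give a necessary and sufficient condition for this limit to be positive. Beyond one dimension, non-convexity alone is not sufficient.

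## I. Introduction

Self-propelled particles remember their direction of motion for a finite time, and this memory drives them away from equilibrium. The active Ornstein-Uhlenbeck particle (AOUP) retains only this ingredient: its propulsion is a Gaussian force with correlation time $\tau$ [1,2]. Its steady state is often described by the unified colored noise approximation (UCNA) [3,4], which assigns to each configuration a Gaussian velocity distribution. When the potential is not convex and $\tau$ is large, the covariance of this Gaussian acquires negative eigenvalues and the approximation loses its meaning.

Caprini, Marini Bettolo Marconi, Puglisi and Vulpiani [5] examined this negative temperature region (NTR) in a one-dimensional double well. Their simulations showed a bimodal velocity distribution, due to two lanes of particles crossing the barrier in opposite directions. They proposed approximate equations for the mean and variance in each lane, with an initial velocity taken from the data. They left open the treatment of several dimensions and of interacting particles.

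The closest related theory is that of Fily [6]. Extending earlier work on non-convex walls [7], he obtained the limiting density and jump rates in one dimension by a quasistatic argument. Weak-noise methods give the exponential order of the density and of escape rates [8,9]. For many particles, intermittent motion has been observed numerically [10], and the alternation of elastic steps and avalanches is the basis of a simulation method [11,12]. The dependence of irreversibility on persistence has also been investigated in specific systems [13–15]. For a deterministic slow drive, jumps along heteroclinic orbits have been established rigorously [16,17], and we borrow from that literature the idea of passing to the limit in the dissipation.

To our knowledge, these works do not determine the limiting velocity statistics or entropy production in a multidimensional non-convex potential. We obtain both from exact stationarity identities, with no closure and no quasistatic assumption.

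Section II introduces the model. Section III states the results and solves the double well and the radial barrier. Section IV contains the proofs, Section V treats the energetics, and Section VI concludes.

## II. The active Ornstein-Uhlenbeck model

We collect the coordinates of all the particles in $x\in\mathbb R^n$ and set the friction coefficient to one:

$$
\dot x=v\equiv f-\nabla U(x),\qquad df=-\frac f\tau\,dt+\sigma\sqrt{\frac2\tau}\,dW. \tag{1}
$$

The variance $\sigma^2=D_a/\tau$ of each component of the active force is kept fixed, and $g(f)$ denotes its stationary Gaussian density. The potential $U$ includes the trap and the interactions. We assume that it is smooth, that its derivatives grow at most polynomially, and that

$$
x\cdot\nabla U(x)\ge\kappa|x|^2-C,\qquad\kappa>0. \tag{2}
$$

The generator of Eq. (1) is

$$
\mathcal L=v\cdot\nabla_x+\tau^{-1}L,\qquad L=\sigma^2\nabla_f^2-f\cdot\nabla_f, \tag{3}
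$$

and $L$ is symmetric with respect to $g$. In terms of the Hessian $H(x)$ of $U$, the velocity obeys

$$
dv=-\frac{\Gamma v+\nabla U}{\tau}\,dt+\sigma\sqrt{\frac2\tau}\,dW,\qquad\Gamma=1+\tau H. \tag{4}
$$

The UCNA velocity covariance is $\sigma^2\Gamma^{-1}$. For $\tau\to\infty$, the equilibrium-like region is therefore $\mathcal S=\{H>0\}$, and the NTR is the set $\mathcal N$ where $H$ has a negative eigenvalue. The remaining points, where $H\ge0$ and $\det H=0$, are called *marginal*.

An *equilibrium* of the force $f$ is a solution of $\nabla U(x)=f$, and a *minimum* is an equilibrium in $\mathcal S$. At frozen $f$, the tilted energy $E=U-f\cdot x$ decreases at the rate $|v|^2$.

One estimate underlies the whole analysis. By Eq. (2),

$$
\frac{d|x|^2}{dt}\le-\kappa|x|^2+\frac{|f|^2}{\kappa}+2C .
$$

Hence stationary laws $\mu_\tau$ exist, and all their moments are bounded uniformly in $\tau$. Writing $\langle\cdot\rangle$ for the average over any such law, we have $\langle\mathcal L\varphi\rangle=0$ for every smooth $\varphi$ with polynomially bounded derivatives.

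For $C'$ large, $\tilde E=E+C'(1+|f|^2)$ exceeds $1+c(|x|^2+|f|^2)$ with $c>0$. The choice $\varphi=\tilde E^{k+1}$ gives $(k+1)\tau\langle\tilde E^k|v|^2\rangle=\langle L\tilde E^{k+1}\rangle$. Thus, for every $k$ and all $\tau$,

$$
\tau\left\langle|v|^2(1+|x|+|f|)^k\right\rangle\le C_k. \tag{5}
$$

## III. Phenomenology of the persistent limit

### General potentials

A *lane* is a bounded, non-constant solution $x(t)$, $t\in\mathbb R$, of $\dot x=f-\nabla U(x)$ with constant $f$, taken up to time shifts. It dissipates the energy $\mathcal D=\int|\dot x|^2dt$. The set of *critical forces* is

$$
\mathcal C=\{\nabla U(x):x\text{ marginal}\}.
$$

It has zero volume by Sard's theorem.

**Theorem 1.** Every sequence $\tau\to\infty$ has a subsequence along which the following statements hold, for some function $h:\mathcal S\to[0,1]$ and some measure $J$ on lanes with $\int\mathcal D\,dJ<\infty$.

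(a) The pair $(x,\sqrt\tau\,v)$ converges in law. The limiting position lies in $\mathcal S$ and has density

$$
\rho_0(x)=h(x)\,g(\nabla U(x))\det H(x),\qquad\sum_{x\in\mathcal S:\,\nabla U(x)=f}h(x)=1\ \text{ for a.e. }f. \tag{6}
$$

Given $x$, the limiting rescaled velocity is a centered Gaussian with covariance $\sigma^2H(x)^{-1}$.

(b) If $F$ is continuous and $|F(x,v)|\le C|v|^q(1+|x|+|v|)^k$ for some $q>2$ and some $k$, then

$$
\tau\langle F\rangle\longrightarrow\int dJ\int_{-\infty}^{\infty}F(x(t),\dot x(t))\,dt. \tag{7}
$$

(c) $J$-almost every lane has $f\in\mathcal C$. Every lane visits the NTR, so $J=0$ if $U$ is convex.

Part (a) shows that the UCNA velocity distribution is asymptotically exact for typical configurations. Part (b) describes the rare fast ones, with $J/\tau$ playing the role of a jump rate. Part (c) is the multidimensional form of bimodality, and of the velocity selection suggested in Ref. [5]: the finite velocities found at $x$ are confined to the null set $\mathcal C-\nabla U(x)$.

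Together with Eq. (5), the theorem shows that $\langle|v|^q\rangle$ is of order $\tau^{-q/2}$ for $0<q\le2$. When $J\ne0$, all moments with $q\ge2$ are of order $1/\tau$, and the kurtosis grows linearly with $\tau$.

### Generic potentials

A *fold* is a marginal point $\alpha$ at which the kernel of $H$ is spanned by one vector $e$, with $\nabla^3U[e,e,e]\ne0$. We use two standard facts about this saddle-node bifurcation [18].

- The nearby folds are mapped by $\nabla U$ onto a smooth hypersurface $\mathcal C_\alpha$. On one side of it there are one minimum and one saddle near $\alpha$. On $\mathcal C_\alpha$ there is a single fold, and on the other side there is no nearby equilibrium.
- Exactly one lane emanates from a fold. It depends on the fold and on parameters with any prescribed finite smoothness.

We call a force *good* if all its marginal equilibria are folds and the lane from each of them ends at a minimum. We write $\alpha\to\beta$ when the lane from $\alpha$ ends at the minimum $\beta$. A good force has finitely many folds and minima. The good forces form an open set, and the relation $\alpha\to\beta$ persists along $\mathcal C_\alpha$.

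Near a good force, let $h_\beta(f)$ be the value of $h$ at the continuation of $\beta$. Let $h_\alpha(f)$ be its value at the minimum born from $\alpha$, with $h_\alpha=0$ where that minimum does not exist.

We make two assumptions.

**(G1)** The set $B$ of forces that are not good is polar, that is, almost surely never hit by Brownian motion. For $n=1$ this means that $B$ is empty.

**(G2)** For some force $f_*$, the only equilibrium outside $\mathcal N$ is a minimum $x_*$.

We prove in Sec. IV that (G1) holds almost surely after an arbitrarily small random perturbation of any $U$. Condition (G2) is stable under such perturbations. It holds, for example, for particles with smooth finite-range interactions in a harmonic trap: take a force that pulls them all far apart.

**Theorem 2.** Under (G1) and (G2), $h$ and $J$ are unique, so Theorem 1 holds without subsequences. Moreover:

(a) Up to null sets, $h$ is the only function with values in $[0,1]$ that is normalized as in Eq. (6) and satisfies, near every good force,

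$$
h_\alpha\text{ is continuous for each fold }\alpha,\qquad L\Big(h_\beta+\sum_{\alpha\to\beta}h_\alpha\Big)=0\ \text{ for each minimum }\beta. \tag{8}
$$

(b) Almost every lane emanates from a fold, and the flux from $\mathcal C_\alpha$ is

$$
dJ=\sigma^2g(f)\,\partial_\nu h_\alpha(f)\,dA(f). \tag{9}
$$

Here $dA$ is the area element, and the unit normal $\nu$ points to the side where the minimum exists.

(c) Let $\mathcal S_*$ be the connected component of $\mathcal S$ containing $x_*$. Then $J\ne0$ if and only if the boundary of $\mathcal S_*$ contains a fold.

### The double well

Let $n=1$, and let $U''$ have exactly two zeros $x_1<x_2$, both simple. The critical forces are $f_+=U'(x_1)$ and $f_-=U'(x_2)<f_+$, and every force is good. For $f_-<f<f_+$, Eqs. (8) and (9) give the weight of the left well and the flux $j$ of each of the two lanes:

$$
h_{\rm left}(f)=\frac j{\sigma^2}\int_f^{f_+}\frac{df'}{g(f')},\qquad j=\sigma^2\left[\int_{f_-}^{f_+}\frac{df}{g(f)}\right]^{-1}. \tag{10}
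$$

This proves the quasistatic formulas of Fily [6].

Set $v_\pm(x)=f_\pm-U'(x)$. For $x$ in any compact subinterval of the NTR, the phase-space distribution satisfies

$$
\tau\,p(x,v)\longrightarrow j\left[\frac{\delta(v-v_+(x))}{v_+(x)}+\frac{\delta(v-v_-(x))}{|v_-(x)|}\right] \tag{11}
$$

weakly, with no additional mass at $v=0$.

Equation (11) fixes the constant that was fitted in Ref. [5]. It also gives the relative weights of the two peaks, $|v_\mp|/(f_+-f_-)$. The local velocity variance of this limit law is $(f_+-U')(U'-f_-)>0$, whereas the UCNA value is negative.

### Radial potentials

Let $n\ge2$ and $U=w(|x|)$, with $w'>0$ exactly for $r>r_0\ge0$. This also describes the relative coordinate of two interacting particles in a harmonic trap. The tangential eigenvalue of $H$ is $w'(r)/r$. Hence, for $f\ne0$, an equilibrium outside $\mathcal N$ points along $f$ and satisfies $w'(r)=|f|$.

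Suppose that $w''$ has exactly two zeros $r_1<r_2$ beyond $r_0$, both simple. Then $B\subset\{0\}$ is polar and Theorem 2 applies. The lanes are radial, uniformly distributed in direction, and carry $|f|=f_+=w'(r_1)$ or $|f|=f_-=w'(r_2)$. The weights and the total flux each way are given by Eq. (10), with $g$ replaced by the probability density of $|f|$.

If instead $w''>0$ for all $r>r_0$, there are no folds and $J=0$. An example is the Mexican hat $b|x|^4/4-a|x|^2/2$, with $a,b>0$. Its NTR is a whole ball, yet it carries no lane flux for any $n\ge2$.

## IV. Analysis of the negative temperature region

### Slow particles

By Eq. (5), $u=\sqrt\tau\,v$ has bounded second moment, so $(x,u)$ converges in law along a subsequence. In these variables

$$
\mathcal L=\sigma^2\nabla_u^2-Hu\cdot\nabla_u+\tau^{-1/2}\,(u\cdot\nabla_x-f\cdot\nabla_u).
$$

We pass to the limit in $\langle\mathcal L\varphi\rangle=0$ for compactly supported $\varphi$. For almost every $x$, the limiting conditional law $\pi_x$ of $u$ satisfies

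$$
\int\left(\sigma^2\nabla_u^2\psi-Hu\cdot\nabla_u\psi\right)d\pi_x=0 .
$$

Since $\pi_x$ has finite second moment, a cutoff argument extends this identity to quadratic functions and plane waves.

If $e$ is a unit eigenvector of $H$ with eigenvalue $\lambda$, the choice $\psi=(e\cdot u)^2$ gives $\lambda\int(e\cdot u)^2d\pi_x=\sigma^2$. Hence $\lambda>0$ and $x\in\mathcal S$.

The choice $\psi=e^{ik\cdot u}$ gives $Hk\cdot\nabla_k\hat\pi_x=-\sigma^2|k|^2\hat\pi_x$. Integration along the curves $e^{-Ht}k$ yields $\hat\pi_x=\exp(-\sigma^2k\cdot H^{-1}k/2)$.

Finally, $v\to0$ in probability, so $\nabla U(x)$ has the law $g$ in the limit. Since $\nabla U$ is a local diffeomorphism on $\mathcal S$, Eq. (6) follows. This proves Theorem 1(a). We denote by $\mu_0$ the limiting law of $(x,f)$.

### Fast particles

By Eq. (5), along a further subsequence the measures $\tau|v|^2\mu_\tau$ converge weakly, with all their moments, to a finite measure $Q$. Define $M=Q/|v|^2$ on $X=\{v\ne0\}$. For $F$ as in Theorem 1(b), $F/|v|^2$ extends continuously by zero to $v=0$, and so $\tau\langle F\rangle\to\int F\,dM$.

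For $\varphi\in C_c^\infty(X)$, we have $\tau\langle v\cdot\nabla_x\varphi\rangle=-\langle L\varphi\rangle=O(1/\tau)$. Thus $\int v\cdot\nabla_x\varphi\,dM=0$, which means that $M$ is invariant under the flow at frozen $f$.

Let $\hat F$ denote the time integral of $F$ along the maximal orbit through a point. Invariance and Fubini's theorem give, for $F,G\ge0$,

$$
\int F\hat G\,dM=\int\hat FG\,dM. \tag{12}
$$

Take first $G=|v|^2$ and $F\in C_c(X)$. On the support of $F$ the energy is bounded and decreases at a rate bounded below, so $\hat F$ is bounded. The right side of Eq. (12) is then finite, and therefore $\hat G=\mathcal D<\infty$ almost everywhere. Such orbits have bounded energy and are lanes.

Take next $G=|v|^2/\mathcal D$, for which $\hat G=1$. Equation (12) becomes Eq. (7), where $J$ is the image of $|v|^2M/\mathcal D$ on the set of lanes. This proves Theorem 1(b).

Along a lane, $v\to0$ as $t\to\pm\infty$, and the two limit sets are connected sets of equilibria. Since $d|v|^2/dt=-2v\cdot Hv$ must be positive at some time, every lane visits $\mathcal N$.

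We also need a balance law. Let $\varphi(x,f)$ be smooth and compactly supported, with $-C|v|^2\le v\cdot\nabla_x\varphi\le0$ near $\{v=0\}$. Then

$$
\int\left[\varphi(\text{start})-\varphi(\text{end})\right]dJ\le\int L\varphi\,d\mu_0, \tag{13}
$$

with equality if $v\cdot\nabla_x\varphi=0$ near $\{v=0\}$. Here "start" and "end" denote the limits $t\to\mp\infty$.

To see this, begin with $\tau\langle-v\cdot\nabla_x\varphi\rangle=\langle L\varphi\rangle$. Discard, with a continuous cutoff, the non-negative contribution of $|v|\lesssim\delta$. Apply Eq. (7) to the rest and let $\delta\to0$. In the equality case nothing has been discarded.

### Where the lanes start

We claim that almost every lane with a good force emanates from a fold. We argue by induction on the number $m$ of folds of that force. The case $m=0$ covers all $f\notin\mathcal C$ and completes the proof of Theorem 1.

Let $f_0$ be good, with $m$ folds. Its equilibria in $\mathcal N$ form a compact set, because the other equilibria are isolated. Choose $\eta\in C_c^\infty(\mathcal N)$ equal to one near this set.

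For $f$ in a small ball around $f_0$, the force is good and has at most $m$ folds. Moreover, $\eta$ is identically zero or identically one near each of its equilibria. Let $\chi(f)\ge0$ be smooth and supported in this ball.

If $f$ has exactly $m$ folds, its equilibria with $\eta=0$ are folds and minima, and no lane starts at a minimum. If $f$ has fewer folds, the induction hypothesis applies. In both cases, almost every lane that starts where $\eta=0$ emanates from a fold, and so it ends where $\eta=0$.

Apply Eq. (13) to $\varphi=\chi\eta$. Equality holds, and the right side vanishes because $\mu_0$ gives no mass to $\mathcal N$. The integrand on the left is non-negative. Hence there is no flux from $\eta=1$ to $\eta=0$.

Now apply Eq. (13) to $\varphi=\chi\eta E$, for which $v\cdot\nabla_x\varphi=-\chi\eta|v|^2$ near $v=0$. The right side vanishes again, and we obtain

$$
\int_{\eta(\text{start})=1}\chi\,\mathcal D\,dJ\le0 .
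$$

Since $\mathcal D>0$, almost no lane starts where $\eta=1$. A countable covering by such balls proves the claim.

### The exceptional forces

We now assume (G1) and (G2). We use three classical facts, valid for $n\ge2$ [19].

- Sets of $\sigma$-finite $(n-2)$-dimensional Hausdorff measure are polar.
- The complement of a closed polar set is connected.
- A positive measure that is locally the Laplacian of a bounded function gives no mass to polar sets.

By Girsanov's theorem, the active force does not hit polar sets either.

Let $Q_f$ be the marginal of $Q$ on the forces. Stationarity of $\chi(f)E$ gives $\tau\langle\chi|v|^2\rangle=\langle L(\chi E)\rangle$. In the limit,

$$
\int\chi\,dQ_f=\int\left[\bar E\,L\chi-2\sigma^2\bar x\cdot\nabla\chi+\chi\,f\cdot\bar x\right]g\,df,
$$

where $\bar E$ and $\bar x$ are conditional averages under $\mu_0$ at fixed $f$. They are locally bounded by Eq. (2).

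Thus $Q_f=\sigma^2\nabla^2(g\bar E)+\nabla\cdot Y+Z$, with $Y$ and $Z$ locally bounded. After localization, the last two terms have locally bounded Newtonian potentials. So $Q_f$ is locally the Laplacian of a bounded function, and $Q_f(B)=0$. Lanes with $f\in B$ therefore carry no flux.

### The boundary value problem

Fix a good force. Apply Eq. (13), with equality, to $\chi(f)\eta(x)$, where $\eta$ is a small bump equal to one near a single fold or minimum. In the sense of distributions,

$$
gLh_\alpha=J_\alpha,\qquad gLh_\beta=-\sum_{\alpha\to\beta}J_\alpha. \tag{14}
$$

Here $J_\alpha\ge0$ is the flux from the folds near $\alpha$, a measure on $\mathcal C_\alpha$. Adding these equations gives the second condition in Eq. (8).

The function $h_\alpha$ is bounded and subharmonic for $L$. It is harmonic off $\mathcal C_\alpha$ and vanishes on one side. Let $\ell$ be its upper limit at a point of $\mathcal C_\alpha$. The exit distribution from a small ball centered at that point gives mass $1/2+o(1)$ to the empty side. The sub-mean-value inequality then yields $\ell\le\ell/2$, so $\ell=0$ and $h_\alpha$ is continuous.

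By boundary regularity for the Dirichlet problem, $h_\alpha$ is smooth up to $\mathcal C_\alpha$. Since $gLh_\alpha=\sigma^2\nabla\cdot(g\nabla h_\alpha)$, Eq. (14) reduces to Eq. (9).

### Uniqueness

Let $h$ and $h'$ be two solutions, and define on the good set the continuous function

$$
R(f)=\sum_{x\in\mathcal S:\,\nabla U(x)=f}|h(x)-h'(x)|\le2 .
$$

Near a good force $f_0$, the triangle inequality gives

$$
R\ge\sum_\beta\Big|(h_\beta-h_\beta')+\sum_{\alpha\to\beta}(h_\alpha-h_\alpha')\Big|. \tag{15}
$$

The right side is subharmonic, being a sum of absolute values of harmonic functions. Equality holds at $f_0$, where every $h_\alpha$ and $h'_\alpha$ vanishes. Hence $R$ satisfies the sub-mean-value inequality on small balls around each good force, and is subharmonic.

The active force never hits $B$, so $R(f(t))$ is a bounded submartingale and converges almost surely. Because $f(t)$ returns to every open set at arbitrarily late times, $R$ is constant. By (G2), $R(f_*)=0$, and therefore $h=h'$. This proves Theorem 2(a) and (b).

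### The criterion for jumps

Suppose that $J=0$. The argument leading to Eq. (14) applies at any minimum or fold, since these are isolated equilibria. It shows that $h$ is harmonic on $\mathcal S$, in the local coordinate $f$. As $h=1$ near $x_*$, the strong maximum principle gives $h=1$ on $\mathcal S_*$.

If a fold $\alpha$ lay on the boundary of $\mathcal S_*$, then $h_\alpha$ would be harmonic across $\mathcal C_\alpha$, while equal to one on one side and zero on the other. This is impossible.

Conversely, suppose that this boundary contains no fold. The number of minima in $\mathcal S_*$ is then locally constant on the good set, which is connected, and it equals one at $f_*$. So the indicator of $\mathcal S_*$ solves the boundary value problem. Uniqueness and Eq. (9) give $J=0$, which proves Theorem 2(c).

### No slow particles on a one-dimensional barrier

Equation (7) gives Eq. (11) away from $v=0$, so it remains to exclude mass at $v=0$. Let $\eta(x)\ge0$ be a smooth cutoff supported in a compact interval $I$ on which $U''\le-\lambda<0$. Set

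$$
\psi(v)=\vartheta(v/\delta)\,\ln\frac{v^2+\epsilon^2}{\delta^2},\qquad\epsilon^2=\frac{\sigma^2}{\lambda\tau},
$$

where $\vartheta$ is smooth, equal to one on $[-1,1]$ and zero outside $[-2,2]$.

For $x\in I$, $|v|\le\delta$ and $\tau$ large, Eq. (4) gives, with $z=\epsilon^2/(v^2+\epsilon^2)$,

$$
\mathcal L\psi\ge2\lambda(1-2z+2z^2)-O(\tau^{-1/2})\ge\lambda/2 .
$$

In the same range, Young's inequality gives

$$
3\eta^2|\eta'v\psi|\le\frac\lambda4\eta^3+C|v\psi|^3\le\frac\lambda4\eta^3+C'\delta\,v^2 .
$$

For $\delta\le|v|\le2\delta$, the function $\mathcal L(\eta^3\psi)$ is bounded. From $\langle\mathcal L(\eta^3\psi)\rangle=0$ we obtain

$$
\tau\langle\eta^3\mathbf 1_{|v|\le\delta}\rangle\le C\delta\,\tau\langle v^2\rangle+C\tau\,\mu_\tau\left(x\in I,\ \delta\le|v|\le2\delta\right).
$$

For small $\delta$ the last term tends to zero by Eq. (7), since $|v_\pm|$ is bounded below on $I$. The first term is $O(\delta)$ by Eq. (5). This proves Eq. (11).

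### Condition (G1) is generic

Let $V_1,V_2,\dots$ be smooth, compactly supported functions whose span is dense in $C^\infty(\mathbb R^n)$. Scale them so that $\|V_k\|_{C^{k+2}}\le c\,2^{-k}$, with $c$ as small as desired. We show that $U+\sum_k\varepsilon_kV_k$ satisfies (G1) almost surely when the $\varepsilon_k$ are independent and uniform on $[-1,1]$.

We use parametric transversality [20]. Suppose that $p$ equations in $m$ unknowns have a surjective differential with respect to $\varepsilon$ at each solution. Then, almost surely, their solutions form a countable union of manifolds of dimension $m-p$, empty if $p>m$. To reduce this to the finite-dimensional statement, cover the solutions by countably many open sets, in each of which finitely many $\varepsilon_k$ suffice, and use Fubini's theorem.

The $\varepsilon_k$ control freely the derivatives of $U$ up to third order at any two distinct points. Hence the following sets almost surely have dimension at most $n-2$:

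- points where the kernel of $H$ has dimension at least two;
- points where the kernel is a line along which the third derivative vanishes;
- pairs of distinct points with singular Hessians and the same gradient.

Any other force in $B$ has a fold $\alpha$ whose lane ends at a nondegenerate unstable equilibrium $y$. The pair $(\alpha,y)$ satisfies the $n+1$ equations $\nabla U(\alpha)=\nabla U(y)$ and $\det H(\alpha)=0$.

It also satisfies $\Phi(x(T))=0$, where $T$ is a late time and $\Phi$ defines a smooth hypersurface containing the local stable manifold of $y$. This remains necessary for nearby parameters, because a lane that narrowly misses that manifold falls below the energy of $y$ and cannot return.

Perturbations near $\alpha$ and $y$ control the first $n+1$ equations. For the last one we follow Smale [21]. A perturbation $V$ supported near an intermediate point of the lane leaves the first equations unchanged and produces

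$$
\delta\Phi=-\int\xi(t)\cdot\nabla V(x(t))\,dt,\qquad\dot\xi=H\xi,\quad\xi(T)=\nabla\Phi .
$$

The product $\xi\cdot\dot x$ is conserved and vanishes at $T$. We can therefore choose $V=0$ on the lane and $\nabla V=\zeta(t)\xi(t)$ there, with $\zeta\ge0$ a bump. Then $\delta\Phi\ne0$.

By density, the differential of all $n+2$ equations with respect to $\varepsilon$ is surjective, so these pairs also form a set of dimension at most $n-2$. Thus $B$ is covered by countably many smooth images of manifolds of dimension at most $n-2$, and is polar.

## V. Energetics

The entropy production rate of the trajectories $x(t)$ is [1,22]

$$
\Pi_\tau=\langle s\rangle,\qquad s(x,v)=\frac{|\Gamma v|^2}{\sigma^2\tau}-\frac{\operatorname{tr}\Gamma}{\tau}. \tag{16}
$$

In one dimension, the average of $s$ at fixed $x$ is the local entropy production of Ref. [5], with the opposite sign convention.

**Theorem 3.** Along the subsequence of Theorem 1, for every smooth $\eta(x)$ with polynomially bounded derivatives,

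$$
\langle\eta\,s\rangle\longrightarrow\frac1{\sigma^2}\int dJ\int_{-\infty}^\infty\eta(x(t))\,|\ddot x(t)|^2\,dt. \tag{17}
$$

In particular, $\Pi_\tau$ stays bounded as $\tau\to\infty$, and it tends to zero for every convex $U$. Under (G1) and (G2) it converges, and its limit is positive if and only if the boundary of $\mathcal S_*$ contains a fold.

*Proof.* By Eq. (4), stationarity of $\eta\,v\cdot\Gamma v/2$ reads

$$
\sigma^2\langle\eta s\rangle=\frac\tau2\left\langle\eta\,\nabla^3U[v,v,v]+(v\cdot\nabla\eta)\,v\cdot Hv\right\rangle+\frac12\left\langle|v|^2\,v\cdot\nabla\eta\right\rangle-\left\langle\eta\,(v/\tau+Hv)\cdot\nabla U\right\rangle .
$$

The last two terms are $O(\tau^{-1/2})$, by Eq. (5) and the Cauchy-Schwarz inequality. The first average is cubic in $v$, so Eq. (7) applies. Along a lane $\ddot x=-Hv$, and the quantity being averaged equals

$$
\frac d{dt}\left(\eta\,v\cdot Hv\right)+2\eta\,|\ddot x|^2 .
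$$

The total derivative integrates to zero, which gives Eq. (17). No lane has $\ddot x\equiv0$, so the remaining statements follow from Theorems 1(c) and 2(c). ∎

The slow particles therefore contribute nothing in the limit, although they carry almost all the probability. Equation (17) assigns to each jump an entropy $\tau\sigma^{-2}\int|\ddot x|^2dt$, and the factor $\tau$ compensates for the jump rate $J/\tau$.

For the quartic double well $U=bx^4/4-ax^2/2$, let $x_s=\sqrt{a/3b}$, so that $f_\pm=\pm f_c$ with $f_c=2ax_s/3$. On the right-moving lane write $x=x_s(y-1)$, with $0<y<3$. Then $v=bx_s^3y^2(3-y)$, and

$$
\int\ddot x^2\,dt=\int v\,U''^2\,dx=\frac{a^4}{9b}\int_0^3y^4(3-y)(2-y)^2\,dy=\frac{27a^4}{40b}.
$$

Adding the two lanes and using Eq. (10), we find

$$
\lim_{\tau\to\infty}\Pi_\tau=\frac{27\,a^4}{20\sqrt{2\pi}\,b\,\sigma}\left[\int_{-f_c}^{f_c}e^{f^2/2\sigma^2}df\right]^{-1}. \tag{18}
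$$

The NTR corresponds to $0<y<2$, where the integral over $y$ equals $32/15$, out of a total of $243/40$. A fraction $256/729$ of the limiting entropy production thus occurs in the NTR, for all $a$, $b$ and $\sigma$. The rest is produced by the same fast particles after they enter the opposite well. For the same potential with $x\in\mathbb R^n$ and $n\ge2$, the limit is zero.

## VI. Conclusion

We have determined the steady state of very persistent AOUPs in non-convex potentials, including the multidimensional and interacting cases left open in Ref. [5]. The UCNA gives the correct velocity distribution for the slow majority. The high velocity moments and the entropy production are instead governed by lanes that cross the negative temperature region at a critical value of the active force. For generic potentials with a monostable force, Eqs. (8) and (9) determine the weights of these lanes uniquely.

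A negative eigenvalue of the mobility does not by itself produce a finite entropy production at infinite persistence. What is required is a fold on the boundary of the stable region $\mathcal S_*$, and the Mexican hat shows that the two conditions differ.

These results are limits at a fixed number of particles, for smooth potentials and without thermal noise. We have not obtained a rate of convergence or the width of the lanes at finite $\tau$, and corrections may be sizable at moderate persistence. It would be interesting to study how the flux $J$ grows with the number of particles, in connection with the avalanche statistics of Ref. [12].
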